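\documentclass{article}

\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\pwt}{\mathrm{pwt}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\WKLo}{\mathsf{WKL}_0}
\newcommand{\Ybar}{{\overline{Y}}}

\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\begin{document}

\begin{center}
  {\LARGE Propagation of partial randomness\\[4pt] without coding}\\[14pt]
  Claude. Autonomous unpublished manuscript
\end{center}

\addcontentsline{toc}{section}{Abstract}

\begin{abstract}
  Higuchi, Hudelson, Simpson and Yokoyama proved that the strong
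  $f$-randomness of countably many sequences can be preserved relative
  to a single $\PA$-degree.  They did so by coding the sequences into
  a Martin-L\"of random $Y$ and showing that every oracle which keeps
  $Y$ random also preserves strong $f$-randomness below $Y$.  We give
  short proofs of both results, independent of each other.  The proof
  for $\PA$-degrees consists of one greedy recursion, one inequality,
  and compactness.  It uses no coding and no Martin-L\"of random
  sequence.  The same argument confirms a conjecture of these authors
  about provability in $\WKLo$.
\end{abstract}

\medskip

\noindent Keywords: strong $f$-randomness, semimeasures,
$\PA$-degrees, basis theorems, reverse mathematics.

\medskip

\noindent 2020 Mathematics Subject Classification: Primary 03D32,
Secondary 03D28, 68Q30, 03B30.

\tableofcontents

\section{Introduction}
\label{sec:intro}

Our subject is the following pair of theorems about strong
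$f$-randomness, a notion whose definition is recalled in
\S\ref{sec:sfr}.  Throughout, $\NN=\{1,2,\ldots\}$, the letters
$X,Y,Z$ denote points of the \underline{Cantor space} $\{0,1\}^\NN$,
and $f,f_i$ denote computable functions from $\{0,1\}^*$ to
$[-\infty,\infty]$.  The Turing degrees of the completions of Peano
arithmetic are called \underline{$\PA$-degrees}.

\begin{thm}
  \label{thm:XYZ}
  If $Y$ is Martin-L\"of random relative to $Z$, then every strongly
  $f$-random $X$ which is computable from $Y$ is strongly $f$-random
  relative to $Z$.
\end{thm}

\begin{thm}
  \label{thm:PA}
  Let $X_i$ be strongly $f_i$-random for each $i\in\NN$.  Then there
  is one $Z$ of $\PA$-degree relative to which every $X_i$ is strongly
  $f_i$-random.  The functions $f_i$ need not be uniformly computable.
\end{thm}

These are the main results of Higuchi/Hudelson/Simpson/Yokoyama
\cite[Theorems 4.5 and 4.7]{hhsy}.  For Martin-L\"of randomness, which
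is the case $f(\sigma)=|\sigma|$, Theorem \ref{thm:XYZ} goes back to
Miller/Yu \cite{mi-yu}.  Theorem \ref{thm:PA} for a single
Martin-L\"of random sequence is the \emph{Randomness Preservation
  Basis Theorem} \cite{dhmn,re-sl,si-yo}.  Simpson/Stephan
\cite{si-st} later determined when preservation of strong
$f$-randomness can be combined with cone avoidance.

The proof of Theorem \ref{thm:PA} in \cite{hhsy} has three stages.
The Ku\v{c}era/G\'acs Theorem codes all of the $X_i$ into a
Martin-L\"of random $Y$.  The basis theorem provides a $Z$ of
$\PA$-degree which keeps $Y$ random.  Finally, Theorem \ref{thm:XYZ}
carries this back to the $X_i$.  Theorem \ref{thm:XYZ} in turn rests
on a lemma about trimming \emph{Levin systems} \cite[Lemma 4.4]{hhsy},
whose proof is described there as awkward and is omitted.

For a single sequence there is a second route, by compactness.  In
\cite[\S\S8--9]{hhsy} it is carried out for convex $f$, by way of
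vehement randomness and a construction of optimal covers which extends
Miller \cite[Lemma 3.3]{miller}.  Yokoyama \cite[Theorem
4.6]{yokoyama} gives the compactness argument without convexity, but
for a randomness notion defined by covers.  To identify that notion
with strong $f$-randomness in general, he appeals to the results of
\cite{hhsy}.  Moreover, these arguments cannot simply be iterated.
Once $X_1$ has been treated, the remaining oracles form a set which is
$\Pi^0_1$ only relative to $X_1$, and $X_2$ may be computable from
$X_1$.

Our aim is to prove both theorems in full with less machinery.  The
principal novelty is a direct proof of Theorem \ref{thm:PA} which uses
none of the three stages above and no optimal covers.  We list the
finite configurations on which every available oracle fails, and we
put on each of them, in turn, as much mass as fits.  One arbitrary
oracle shows that the total mass is at most $1$, and the theorem
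follows.  For Theorem \ref{thm:XYZ} we keep the strategy of
\cite{mi-yu,hhsy}, which is to pull back a test.  The gain there is
that Levin systems and the trimming lemma give way to a single
formula.  Apart from compactness, the only result which these two
proofs quote is the existence of a universal semimeasure.

The paper is arranged as follows.  In \S\ref{sec:sfr}, which is
expository, we recall the definitions and prove the known
characterization of strong $f$-randomness by semimeasures.  We prove
Theorem \ref{thm:XYZ} in \S\ref{sec:XYZ} and Theorem \ref{thm:PA} in
\S\ref{sec:PA}.  These two sections may be read in either order.  In
\S\ref{sec:wkl} we apply the argument of \S\ref{sec:PA} to a
conjecture from \cite[Remark 6.8]{hhsy}, in a setting where the coding
step is known to fail.

\section{Strong $f$-randomness and semimeasures}
\label{sec:sfr}

In this section we fix notation and prove one standard lemma.  We
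write $X\res n$ for the initial segment of $X$ of length $n\ge0$.  For
$A\subseteq\{0,1\}^*$, $\llb A\rrb$ is the set of sequences with an
initial segment in $A$.  The minimal elements of $A$ under the initial
segment relation $\subseteq$ form a prefix-free set $\widehat{A}$.

\begin{dfn}
  Put $\wt_f(\sigma)=2^{-f(\sigma)}\in[0,\infty]$ and
  \[
  \pwt_f(A)=\sup\Bigl\{\sum_{\sigma\in P}\wt_f(\sigma)\Bigm|
  P\subseteq A\text{ is prefix-free}\Bigr\}.
  \]
  An \underline{$f$-test relative to $Z$} is a uniformly $Z$-r.e.\
  sequence $A_k\subseteq\{0,1\}^*$, $k\in\NN$, with
  $\pwt_f(A_k)\le2^{-k}$.  We call $X$ \underline{strongly $f$-random
    relative to $Z$} if $X\notin\bigcap_k\llb A_k\rrb$ for every such
  test.  When no oracle is mentioned, $Z$ is taken to be computable.
\end{dfn}

Computability of $f$ will be used only in the following form: the
relations $q<\wt_f(\sigma)$ and $q>\wt_f(\sigma)$, for rational $q$,
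are r.e.

\begin{dfn}
  A \underline{semimeasure} is a function $\nu:\{0,1\}^*\to[0,1]$ with
  $\nu(\sigma)\ge\nu(\sigma0)+\nu(\sigma1)$ for all $\sigma$.  It is
  \underline{left-r.e.} if the relation $q<\nu(\sigma)$ is r.e.
\end{dfn}

The sum of a semimeasure over a prefix-free set is at most $1$.  We
use Levin's \underline{universal semimeasure} $m^Z$; see
\cite[\S3.16]{do-hi}.  It is left-r.e.\ relative to $Z$, by a program
which does not depend on $Z$, and every semimeasure which is
left-r.e.\ relative to $Z$ is bounded by a constant multiple of $m^Z$.
In particular $m^Z$ is everywhere positive.  The unrelativized version
is denoted by $m$.

The next lemma and its proof are from \cite[Theorem 2.8]{hhsy}, which
generalizes Calude/Staiger/Terwijn \cite{cst}.  We include the proof
for completeness.

\begin{lem}
  \label{lem:m}
  $X$ is strongly $f$-random relative to $Z$ if and only if there is
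  $c\in\NN$ such that $m^Z(X\res n)\le c\,\wt_f(X\res n)$ for all $n$.
\end{lem}

\begin{proof}
  The sets $\{\sigma\mid m^Z(\sigma)>2^k\wt_f(\sigma)\}$ form an
  $f$-test relative to $Z$, and this gives the forward direction.
  Conversely, suppose that $c$ exists, and let $A_k$ be an $f$-test
  relative to $Z$.  Then
  \[
  \nu(\sigma)=\sum_k2^k\,\pwt_f(\{\tau\in A_{2k}\mid\tau\supseteq\sigma\})
  \]
  is a semimeasure which is left-r.e.\ relative to $Z$, so $\nu\le
  d\,m^Z$ for some $d$.  If $\sigma\in A_{2k}$ is an initial segment
  of $X$, then $2^km^Z(\sigma)\le2^kc\,\wt_f(\sigma)\le
  c\,\nu(\sigma)\le cd\,m^Z(\sigma)$.  Hence $X\notin\llb A_{2k}\rrb$
  as soon as $2^k>cd$.
\end{proof}

\section{Propagation below a random sequence}
\label{sec:XYZ}

In this section we prove Theorem \ref{thm:XYZ}.  The fair-coin measure
on $\{0,1\}^\NN$ is denoted by $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:XYZ}]
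  Write $X=\Phi^Y$ and
  $V_\sigma=\{\Ybar\mid\Phi^\Ybar\supseteq\sigma\}$.  Since
  $\sigma\mapsto\mu(V_\sigma)$ is a left-r.e.\ semimeasure, it lies
  strictly below a multiple of $m$.  So Lemma \ref{lem:m} gives
  $c\in\NN$ with $\mu(V_{X\res n})<c\,\wt_f(X\res n)$ for all $n$.
  Enumerate $V_\sigma$ as an increasing union of clopen sets, and let
  $U_\sigma$ be the union of those among them which have measure
  $<c\,\wt_f(\sigma)$.  Then $U_\sigma$ is uniformly $\Sigma^0_1$,
  $\mu(U_\sigma)\le c\,\wt_f(\sigma)$, and $Y\in V_{X\res n}=U_{X\res
    n}$ for all $n$.

  Given an $f$-test $A_k$ relative to $Z$, put
  \begin{equation}
    \label{eq:W}
    W_k\;=\;\bigcup_{\sigma\in A_k}\,\bigcap_{\rho\subseteq\sigma}U_\rho
    \;\subseteq\;\bigcup_{\rho\in\widehat{A}_k}U_\rho.
  \end{equation}
  The definition shows that $W_k$ is uniformly $\Sigma^0_1$ relative
  to $Z$, and the inclusion shows that $\mu(W_k)\le c\,\pwt_f(A_k)\le
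  c\,2^{-k}$.  Hence $Y\notin W_k$ for some $k$.  As $Y$ lies in every
  $U_{X\res n}$, no initial segment of $X$ belongs to this $A_k$.
\end{proof}

\begin{rem}
  The bound on $\mu(V_{X\res n})$ comes from Reimann \cite[Theorem
  14]{reimann} and \cite[Lemma 4.2]{hhsy}.  What is different here is
  that each $V_\sigma$ is cut off by itself, with no attempt to keep
  the family nested.  The finite intersection in (\ref{eq:W}) does all
  the work of \cite[Lemma 4.4]{hhsy}.
\end{rem}

\section{Propagation to a $\PA$-degree}
\label{sec:PA}

In this section we prove Theorem \ref{thm:PA}.  Fix a nonempty
$\Pi^0_1$ set $Q\subseteq\{0,1\}^\NN$.  Fix also an effective list
$w_e$, $e\in\NN$, of the partial recursive functions from $\{0,1\}^*$
to the positive rationals, in which each function occurs infinitely
often.

\begin{dfn}
  \label{dfn:bundle}
  {\ }
  \begin{enumerate}
  \item A \underline{node} is a pair $(e,\sigma)$ such that
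    $w_e(\sigma)$ is defined.  Its \underline{capacity} is
    $\capa(e,\sigma)=4^ew_e(\sigma)$.  An oracle $Z$
    \underline{violates} it if $\capa(e,\sigma)<2^{-e}m^Z(\sigma)$.
  \item A \underline{bundle} is a finite set $D$ of nodes such that,
    for each $e$, the set $\{\sigma\mid(e,\sigma)\in D\}$ is empty or
    consists of all initial segments of one string.
  \item A bundle is \underline{bad} if each $Z\in Q$ violates at least
    one of its nodes.
  \end{enumerate}
\end{dfn}

\begin{lem}
  \label{lem:greedy}
  There are uniformly left-r.e.\ semimeasures $\nu_e$, $e\in\NN$, such
  that every bad bundle contains a node $(e,\sigma)$ with
  $\nu_e(\sigma)=\capa(e,\sigma)$.
\end{lem}

\begin{proof}
  The oracles which violate a given node form a $\Sigma^0_1$ set,
  uniformly in the node.  So by compactness we can effectively list
  the bad bundles as $D_1,D_2,\ldots$, where the list may be finite.
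  Each $D_s$ is nonempty because $Q$ is.  Give $D_s$ the largest mass
  for which all of its nodes still have room:
  \begin{equation}
    \label{eq:greedy}
    a_s=\min_{p\in D_s}\Bigl(\capa(p)-\sum_{t<s,\ p\in D_t}a_t\Bigr).
  \end{equation}
  By induction on $s$ we have $a_s\ge0$ and no capacity is ever
  exceeded.  So the functions
  \[
  \nu_e(\sigma)=\sum_{s\,:\,(e,\sigma)\in D_s}a_s
  \]
  are uniformly left-r.e., and $\nu_e(\sigma)\le\capa(e,\sigma)$ at
  every node.  Equality holds at any node of $D_s$ which attains the
  minimum in (\ref{eq:greedy}).

  It remains to see that $\nu_e$ is a semimeasure.  A bundle which
  contains one of $(e,\sigma0)$, $(e,\sigma1)$ omits the other and
  contains $(e,\sigma)$, so
  $\nu_e(\sigma0)+\nu_e(\sigma1)\le\nu_e(\sigma)$.  To bound the total
  mass, take any $Z\in Q$, and let $P_e$ be the set of minimal strings
  $\sigma$ such that $(e,\sigma)$ is a node violated by $Z$.  Each
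  $D_s$ contains a node violated by $Z$.  Being closed under initial
  segments, it contains some $(e,\sigma)$ with $\sigma\in P_e$.  Since
  $P_e$ is prefix-free,
  \begin{equation}
    \label{eq:total}
    \sum_sa_s\;\le\;\sum_e\sum_{\sigma\in P_e}\capa(e,\sigma)
    \;\le\;\sum_e2^{-e}\sum_{\sigma\in P_e}m^Z(\sigma)\;\le\;1.
  \end{equation}
  Thus $\nu_e\le1$, as required.
\end{proof}

\begin{thm}
  \label{thm:Q}
  Let $X_i$ be strongly $f_i$-random for each $i\in\NN$.  Then there
  is $Z\in Q$ relative to which every $X_i$ is strongly $f_i$-random.
\end{thm}

\begin{proof}
  Take the $\nu_e$ of Lemma \ref{lem:greedy}, and by universality fix
  $d$ with $\sum_e2^{-e}\nu_e\le d\,m$.  By Lemma \ref{lem:m} and
  $m\le1$, fix $c_i$ such that
  \[
  0<m(X_i\res n)\le c_i\min(1,\wt_{f_i}(X_i\res n))\quad\text{for all }n.
  \]
  Let $v_i$ be the partial recursive function which on input $\sigma$
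  searches for a rational $q$ with $q<\min(1,\wt_{f_i}(\sigma))<2q$.
  The search succeeds at every $X_i\res n$.  Choose $e_1<e_2<\cdots$
  with $w_{e_i}=v_i$ and $2^{e_i}\ge2c_id$.  For $e=e_i$ and
  $\sigma=X_i\res n$ we then have
  \[
  \nu_e(\sigma)\le2^ed\,m(\sigma)<2^ed\cdot2c_i\,w_e(\sigma)
  \le\capa(e,\sigma).
  \]
  So by Lemma \ref{lem:greedy} none of the bundles $\{(e_i,X_i\res
  n)\mid i,n\le k\}$, $k\in\NN$, is bad.  By compactness, some $Z\in
  Q$ violates none of the nodes $(e_i,X_i\res n)$.  That is,
  \[
  m^Z(X_i\res n)\le8^{e_i}v_i(X_i\res n)\le8^{e_i}\wt_{f_i}(X_i\res n)
  \]
  for all $i$ and $n$.  Now apply Lemma \ref{lem:m}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PA}]
  The completions of Peano arithmetic form a nonempty $\Pi^0_1$ set.
  Take this set as $Q$ in Theorem \ref{thm:Q}.
\end{proof}

\begin{rem}
  Enumerating what all oracles in $Q$ reject is the idea of the usual
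  proof of the basis theorem \cite[Proposition 7.4]{dhmn}, and of
  \cite[\S9]{hhsy} and \cite[Theorem 4.6]{yokoyama}.  The rule
  (\ref{eq:greedy}) and the first inequality in (\ref{eq:total}) are
  borrowed from the approximation algorithm of Bar-Yehuda/Even
  \cite{ba-ev} for weighted vertex cover.  A semimeasure is also built
  from an enumeration in Miller/Rute \cite{mi-ru}, in the setting of
  energy randomness.  The merit of (\ref{eq:greedy}) for our purpose
  is that it never revises a decision, so that the $\nu_e$ are
  left-r.e., and that it treats a bundle of many strings exactly as it
  treats one string.
\end{rem}

\section{Propagation within $\WKLo$}
\label{sec:wkl}

This section is not needed for Theorems \ref{thm:XYZ} and
\ref{thm:PA}.  It gives a precise sense in which the argument of
\S\ref{sec:PA} is more elementary than coding.  For the systems
$\RCAo$ and $\WKLo$ see \cite{sosoa}.

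It is observed in \cite[Remark 6.8]{hhsy} that the coding step, even
for two Martin-L\"of random sequences, fails in every $\omega$-model
of $\WKLo$ which omits the halting problem.  The following theorem is
conjectured there.  We know of no earlier proof.

\begin{thm}
  \label{thm:wkl}
  $\WKLo$ proves that for any two Martin-L\"of random sequences
  $X_1,X_2$, every nonempty $\Pi^0_1$ set $Q\subseteq\{0,1\}^\NN$ has
  a member relative to which both are Martin-L\"of random.
\end{thm}

\begin{proof}
  We reason in $\WKLo$.  Let $Q$ be the set of paths through an
  infinite recursive tree $T$.  The usual construction of a universal
  oracle test is available in $\RCAo$; see \cite[\S3]{adr}.  It gives
  finite sets of strings $A_k^\tau$, computable from $k$ and
  $\tau\in\{0,1\}^*$ and increasing with $\tau$, such that $\mu(\llb
  A_k^\tau\rrb)\le2^{-k}$, and such that $X$ is Martin-L\"of random
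  relative to $Z$ if and only if $\exists k\,\forall l\,(X\notin\llb
  A_k^{Z\res l}\rrb)$.

  Modify Definition \ref{dfn:bundle} as follows.  Every pair
  $(e,\sigma)$ is a node, of capacity $2^{e-|\sigma|}$.  A string
  $\tau$ violates it if $\sigma\in A_{2e}^\tau$.  A bundle is bad at
  level $l$ if each $\tau\in T$ of length $l$ violates one of its
  nodes.  List all pairs $(D_s,l_s)$ of a bundle and a level.  Define
  $a_s$ by (\ref{eq:greedy}) if $D_s$ is bad at level $l_s$, and let
  $a_s=0$ otherwise.  This is a primitive recursion, and $\Pi^0_1$
  induction shows that $a_s\ge0$ and that no capacity is exceeded.

  Given $N$, take $\tau\in T$ of length at least $l_1,\ldots,l_N$, and
  let $P_e$ be the set of minimal elements of $A_{2e}^\tau$.  Each
  $D_s$ with $s\le N$ and $a_s>0$ contains some $(e,\sigma)$ with
  $\sigma\in P_e$.  Hence
  \[
  \sum_{s\le N}a_s\le\sum_e\sum_{\sigma\in P_e}2^{e-|\sigma|}
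  \le\sum_e2^e\,2^{-2e}\le1,
  \]
  where $e$ ranges over the finitely many indices occurring in
  $D_1,\ldots,D_N$.

  Enumerate $\sigma$ into $B_e$ when the mass on $(e,\sigma)$ reaches
  its capacity.  Let $P$ be a finite prefix-free set of strings
  enumerated into $B_e$ by step $N$.  A bundle meets $\{e\}\times P$
  at most once, so $\sum_{\sigma\in P}2^{e-|\sigma|}\le\sum_{s\le
    N}a_s\le1$.  Thus the sets $\llb B_e\rrb$ form a Martin-L\"of
  test.  Every tail of this test is again a test, so there are
  $e_1<e_2$ with $X_i\notin\llb B_{e_i}\rrb$ for $i=1,2$.

  By $\Delta^0_1$ comprehension form the tree
  \[
  T'=\{\tau\in T\mid X_1\notin\llb A_{2e_1}^\tau\rrb\text{ and }
  X_2\notin\llb A_{2e_2}^\tau\rrb\}.
  \]
  Suppose $T'$ has no string of length $l$.  Let $k$ bound the lengths
  of the strings in the finitely many sets $A_{2e_i}^\tau$ with
  $|\tau|=l$.  Then $\{(e_i,X_i\res n)\mid i\le2,\ n\le k\}$ is bad at
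  level $l$, so one of its nodes reaches its capacity.  This
  contradicts the choice of $e_1$ and $e_2$.  Hence $T'$ is infinite,
  and Weak K\"onig's Lemma gives a path $Z$ through it.  Then $Z\in
  Q$, and $X_1$ and $X_2$ are Martin-L\"of random relative to $Z$.
\end{proof}

\end{document}
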